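# Weak-star completeness of the powers of two inner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm and Montes-Rodríguez proved that the nonnegative powers of $e^{i\pi\alpha z}$ and $e^{-i\pi\beta/z}$ span a weak-star dense subspace of $H^\infty$ when $\alpha\beta\le1$. We extend this to arbitrary inner functions that are injective on complementary arcs, with one explicit exception. This solves a problem of Miheisi. We also obtain approximation without increase of norm, which is new even for the exponentials. Finally, we settle whether oddness is needed in the ergodic theorems of Hedenmalm and Montes-Rodríguez: it can be dropped from their eigenvalue theorem, but not from their decay theorem.

## 1. Introduction

Let $H^\infty$ be the space of bounded analytic functions on the upper half-plane $\mathbb C_+$. A sequence in $H^\infty$ converges weak-star if and only if it is bounded and converges pointwise. For nonconstant inner functions $\theta_1,\theta_2$ put
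$$S=\operatorname{span}\{\theta_1^m,\theta_2^n:m,n\ge0\},\qquad V=\{f_1\circ\theta_1+f_2\circ\theta_2: f_1,f_2\in H^\infty(\mathbb D)\}.$$
By Fejér's theorem, $S$ and $V$ have the same weak-star closure.

The pair satisfies the **two-arc condition** if two points $p,q$ cut $\mathbb R\cup\{\infty\}$ into open arcs $I_1,I_2$ such that $\theta_j$ continues analytically across $I_j$ and is injective on $I_j$. The pair is **degenerate** if $\theta_1$ is a Blaschke product of degree two and $\theta_2=\omega\circ\theta_1$ for an automorphism $\omega$ of $\mathbb D$.

### Previous results

The exponentials $e^{i\pi\alpha z}$, $e^{-i\pi\beta/z}$ satisfy the two-arc condition exactly when $\alpha\beta\le1$. Hedenmalm and Montes-Rodríguez [HM1] showed that this inequality characterizes weak-star completeness of their integer powers in $L^\infty$. They then proved that it characterizes weak-star density of $S$ in $H^\infty$ [HM2, Theorem 1.3.1], answering questions from [MS]. Later work treats series expansions [HM3] and perturbed frequencies [RR].

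For general inner functions, the best result I know is due to Miheisi [Mi]. He assumes the two-arc condition, that both functions have degree at least three, and that both are continuous (equivalently, analytic) at $p$ and $q$. He proves that the integer powers are weak-star complete in $L^\infty$, and hence that $S$ is dense in $H^p$ for $p<\infty$ and weak-star dense in BMOA. He states weak-star density of $S$ in $H^\infty$ as an open problem.

### New results

**Theorem A.** *Suppose $\theta_1,\theta_2$ satisfy the two-arc condition. Then $S$ is weak-star dense in $H^\infty$ if and only if the pair is not degenerate.*

Nothing is assumed at the endpoints, and $\theta_1$ may be singular at every point of $\overline{I_2}$. Since $H^\infty+\overline{H^\infty}$ is weak-star dense in $L^\infty$, Theorem A also extends Miheisi's $L^\infty$ theorem to all nondegenerate two-arc pairs.

**Theorem B.** *Suppose the pair is nondegenerate, satisfies the two-arc condition, and is analytic at $p$ and $q$. Then every $F\in H^\infty$ is the pointwise limit of a sequence $F_n\in V$ with $\|F_n\|_\infty\le\|F\|_\infty$.*

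This applies to the exponentials with $\alpha\beta\le1$. For them, $V$ cannot be replaced by $S$ (Remark 4.2).

The criterion $\alpha\beta\le1$ extends to an infinite-dimensional family.

**Corollary C.** *Let $\alpha,\beta\ge0$, let $(a_k),(b_k)$ be summable sequences in $[0,1)$, and suppose that*
$$\theta_1(z)=e^{i\pi\alpha z}\prod_k\frac{1+ia_kz}{1-ia_kz},\qquad \theta_2(z)=e^{-i\pi\beta/z}\prod_k\frac{z-ib_k}{z+ib_k}$$
*are nonconstant. The following are equivalent.*

1. *$S$ is weak-star dense in $H^\infty$.*
2. *The pair $\theta_1,\theta_2$ separates the points of $\mathbb C_+$.*
3. *For some $t>0$, both $\pi\alpha t+2\sum\arctan(a_kt)\le\pi$ and $\pi\beta/t+2\sum\arctan(b_k/t)\le\pi$.*

The last result concerns the operator
$$Tf(x)=\sum_{j\ne0}\frac1{(x+2j)^2}\,f\Big(-\frac1{x+2j}\Big),\qquad x\in I=(-1,1).$$
Let $H$ be the Hilbert transform. Let $\mathfrak L$ consist of the restrictions to $I$ of the distributions $f+Hg$, where $f,g\in L^1(\mathbb R)$ and $\int g=0$, with the quotient norm. Write $[u]_\eta$ for the weak-$L^1$ quasinorm of $u$ on $(-\eta,\eta)$, where $0<\eta<1$.

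By [HM2, Theorem 1.2.4 and Corollary 1.2.5], $[T^nu]_\eta\to0$ for *odd* $u\in\mathfrak L$, and so $T$ has no odd eigenvector with eigenvalue of modulus at least one. The authors expected oddness to be unnecessary in both statements.

**Theorem D.**

(a) *$T$ has no eigenvalue $\lambda$ with $|\lambda|\ge1$ on $\mathfrak L$.*

(b) *For each $\eta$, we have $\sup_{\|u\|_{\mathfrak L}\le1}[T^nu]_\eta\asymp\log\log n$ for $n\ge3$. There is an even $u\in\mathfrak L$ with $\limsup_n[T^nu]_\eta=\infty$ for every $\eta$.*

**Method.** The reduction to a boundary map follows [HM1] and [Mi]. The main new step is Proposition 3.2. It controls the Cauchy projections of *Abel means* of iterates by a maximum principle, and it rests on a resolvent analogue of the commutator identity [HM2, Lemma 9.8.1]. The proofs of A–C use no result from those papers. The proof of D uses results of [HM2] that are listed in Section 6.

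## 2. The boundary map

Theorems A and B are conformally invariant, so we take $I_1=(0,\infty)$ and $I_2=(-\infty,0)$. Compose $\theta_j$ with a conformal map $\mathbb D\to\mathbb C_+$ to get $h_j:\mathbb C_+\to\mathbb C_+$. It has real boundary values a.e. We can arrange that $h_j$ is increasing on $I_j$ and that either
$$h_j(I_j)=\mathbb R\quad(\text{then we call } h_j \text{ full})\qquad\text{or}\qquad h_j(I_j)=I_j.$$

We use two standard facts about inner functions. Their boundary maps pull back null sets to null sets. Composition with them commutes with Poisson extension, and with taking boundary values of $H^2$ functions. Here $H^2$ is transplanted from the disc.

For $x\in I_{3-j}$ with $h_j(x)\in h_j(I_j)$, let $\tau(x)$ be the point of $I_j$ with $h_j(\tau x)=h_j(x)$. Let $Z$ be the set where $\tau$ is undefined. Put $Ug=g\circ\tau$ off $Z$ and $Ug=0$ on $Z$. If $g$ vanishes off $I_j$, then
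$$g+Ug=\tilde g\circ h_j,\tag{1}$$
where $\tilde g=g\circ(h_j|_{I_j})^{-1}$, extended by zero.

Let $d\mu=dx/|x|$. In Sections 2–4, $\|\cdot\|_p$ is the norm of $L^p(\mu)$. Define
$$Mg(x)=|x|\int_{xt<0}\frac{g(t)}{(x-t)^2}\,dt.$$
This operator interchanges the half-lines and convolves, in the variable $s=\log|x|$, with the probability density $1/(4\cosh^2(s/2))$. It is therefore a self-adjoint contraction on $L^2(\mu)$.

**Lemma 2.1.** *Put $\ell_j=0$ if $h_j$ is full, and $\ell_j(x)=xh_j'(x)/h_j(x)>0$ otherwise. If $g\ge0$ vanishes off $I_j$, then*
$$\int Ug\,d\mu=\int(1-\ell_j)g\,d\mu.\tag{2}$$
*In particular $\ell_j\le1$, and $U$ is a contraction on every $L^p(\mu)$. Moreover $MU=U^*M$.*

*Proof.* By symmetry take $j=1$, and write $h=h_1$. For $0<a<b$ let $E=\tau^{-1}[a,b]\subset I_2$, and put
$$\Phi(z)=\log\frac{h(z)-h(b)}{h(z)-h(a)}-\log\frac{z-b}{z-a}.$$
By (1), $\operatorname{Im}\Phi$ is the Poisson extension of $\pi1_E$. Hence
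$$\Phi'(x)=\int_E\frac{dt}{(t-x)^{2}},\qquad x>0.$$
Integrating gives $\mu(E)=\Phi(+\infty)-\Phi(0+)$. This equals $\log(b/a)$ in the full case, and $\log(b/a)-\log(h(b)/h(a))$ otherwise. This proves (2).

Differentiating the definition of $\Phi$ gives, for $0<c<d$,
$$\langle MU1_{[a,b]},1_{[c,d]}\rangle=\int_c^d\Phi'(x)\,dx=\int_c^d\!\!\int_a^b\Big(\frac{h'(x)h'(s)}{(h(x)-h(s))^2}-\frac1{(x-s)^2}\Big)\,ds\,dx.$$
The kernel is smooth and symmetric. Since $MU$ preserves each $L^2(I_j,\mu)$, it is self-adjoint. ∎

**Lemma 2.2.** *If the pair is nondegenerate, then $g\in L^2(\mu)$ and $Ug=\pm g$ imply $g=0$.*

*Proof.* Suppose $g\ne0$. Replacing $g$ by $|g|$, we have $Ug=g\ge0$. As $U$ interchanges the half-lines, $g$ is nonzero on both. Applying (2) to $g^2$ shows that both $h_j$ are full.

Put $\psi=Mg$. Then $U^*\psi=MUg=\psi$. A Hilbert space contraction and its adjoint have the same fixed vectors, so $U\psi=\psi$. By the convolution formula, $\psi$ is continuous and strictly positive on $\mathbb R\setminus\{0\}$, and tends to $0$ at $0$ and at $\pm\infty$. Thus
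$$\psi=\psi_j\circ h_j\ \text{ a.e.},\qquad\text{where }\psi_j=\psi\circ(h_j|_{I_j})^{-1}\in C_0(\mathbb R).$$

It follows that on each compact interval $J\not\ni0$ we have $|h_j|<C$ a.e. for some $C$. The bounded harmonic function $\arg(h_j+C)$ then vanishes a.e. on $J$. By reflection, $h_j$ continues analytically across the interior of $J$. So the Herglotz measure of $h_j$ is supported at $0$. Since $h_j$ is full,
$$h_j(z)=a_j(z-c_j/z)+b_j,\qquad a_j,c_j>0,\quad b_j\in\mathbb R.$$
Therefore $\psi(-c_1/x)=\psi(x)=\psi(-c_2/x)$. Since $\psi$ is positive and tends to $0$ at infinity, $c_1=c_2$. The pair is then degenerate. ∎

## 3. Proof of Theorem A

Let $X=L^1(\mu)\cap L^\infty$. For $g\in X$ put
$$Pg(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{g(t)}{t-z}\,dt,\qquad z\in\mathbb C_+.$$
This is the holomorphic part of the Poisson extension of $g$. It lies in $H^2$, so it is bounded whenever its boundary values are. On $\mathbb R$ put $Ng=g-Pg$.

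We need two elementary estimates. First, $|x-t|\ge|t|$ when $xt<0$. So the off-diagonal part of $N$,
$$Qg=1_{I_1}N(1_{I_2}g)+1_{I_2}N(1_{I_1}g),$$
satisfies
$$\|Qg\|_\infty\le\|g\|_1/2\pi.\tag{3}$$
Second,
$$Ng\in L^2(\mu)+L^\infty\qquad(g\in X).\tag{4}$$
To see this, consider $2^k\le|x|<2^{k+1}$. The part of $g$ in $2^{k-1}\le|t|<2^{k+2}$ is handled by the $L^2$ boundedness of $P$, and these bounds are square-summable in $k$. For all other $t$ we have $|x-t|\ge|t|/2$, so the rest contributes at most $\|g\|_1/\pi$.

**Lemma 3.1.** *Let $g\in X$ vanish off $I_j$, and put $v=g+Ug$. Then $Pv=f\circ h_j$ for some $f\in H^2$. Almost everywhere on $I_{3-j}$,*
$$Nv=(Nv)\circ\tau\ \text{ off }Z,\qquad |Nv|\le\|g\|_1/2\pi\ \text{ on }Z.$$

*Proof.* Take the holomorphic parts of the Poisson extensions in (1). They are determined up to constants, so $Pv=f\circ h_j$ with $f\in H^2$. Hence $Nv=(\tilde f_0)\circ h_j$ with $\tilde f_0=\tilde g-f$, which gives the assertion off $Z$.

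If $h_j$ is full, then $Z\cap I_{3-j}$ is null. Otherwise $\tilde g$ vanishes off $I_j$, and
$$\|\tilde g\|_1=\int\ell_j|g|\,d\mu\le\|g\|_1.$$
Then $f=P\tilde g+c(g)$, where the constant $c(g)=Pv(i)-P\tilde g(h_j(i))$ is continuous in $g$ for the norm $\|\cdot\|_1$.

If $g$ has compact support in $I_j$, let $|x|\to\infty$ within $I_j$. Both $Pv(x)$ and $P\tilde g(h_j(x))$ tend to $0$ by dominated convergence, so $c(g)=0$. By density, $c(g)=0$ for all $g$.

Finally, $h_j(x)\in I_{3-j}$ for a.e. $x\in Z\cap I_{3-j}$. So (3), applied to $\tilde g$, gives the bound on $Z$. ∎

For $0<r<1$ define the Abel means
$$A_r=(1-r)(1+rU)^{-1}=(1-r)\sum_{n\ge0}(-rU)^n.$$
They are contractions on every $L^p(\mu)$.

**Proposition 3.2.** *Let $g\in X$ with $Ng\in L^\infty$, and put $e=-UA_rg$. Then $Pg-Pe\in V$ and*
$$\|Ne\|_\infty\le\|Ng\|_\infty+\|A_rg\|_1.$$

*Proof.* Put
$$G=(1+rU)^{-1}g,\qquad a=(1-r)G=A_rg,\qquad \varepsilon=\|a\|_1/2\pi.$$
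Let $v_j=(1+U)(1_{I_j}G)$. Then $v_1+v_2=G+UG=g-e$.

Define two functions on $\mathbb R$ by $w=Nv_j$ on $I_j$ and $w'=Nv_j$ on $I_{3-j}$, for $j=1,2$. With $D=N-Q$ we have
$$w=DG+QUG,\qquad w'=QG+DUG.$$
Since $(U+r)-(1+rU)=(1-r)(U-1)$, it follows that
$$w+rw'=Dg+Q(U+r)G=Ng+Q(U-1)a.\tag{5}$$

Set $B=(\|Ng\|_\infty+2\varepsilon)/(1-r)$. By (3) and (5),
$$|w|\le(1-r)B+r|w'|.$$
By Lemma 3.1, $w'=Uw$ off $Z$, and $|w'|\le\varepsilon/(1-r)\le B$ on $Z$. Hence $\phi=(|w|-B)_+$ satisfies
$$0\le\phi\le r(|w'|-B)_+=rU\phi.$$
By (4), $\phi$ belongs to the Banach lattice $L^2(\mu)+L^\infty$, on which $U$ is a contraction. So $\phi=0$, and therefore $|w|\le B$ and $|w'|\le B$.

Using (5) again,
$$-Ne=w+w'-Ng=(1-r)w'+Q(U-1)a.$$
Thus $\|Ne\|_\infty\le\|Ng\|_\infty+4\varepsilon$, which implies the stated bound.

Each $Pv_j=v_j-Nv_j$ is bounded, and equals $f_j\circ h_j$ by Lemma 3.1. A nonconstant inner function has dense range, so $f_j$ is bounded. Hence $Pg-Pe=Pv_1+Pv_2\in V$. ∎

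*Proof of Theorem A.* A degenerate pair does not separate points, so $S$ is not dense in that case. Assume the pair is nondegenerate. Let $\mathcal A$ be the ideal of those $F\in H^\infty$ with $|F(z)|\le C_F\min(|z|,1/|z|)$. Every $F\in H^\infty$ is the pointwise limit, as $\delta\to0+$, of
$$F(z)\,\frac z{z+i\delta}\,\frac1{1-i\delta z}\in\mathcal A,$$
and these functions have norm at most $\|F\|_\infty$. So it suffices to approximate $F\in\mathcal A$.

For such $F$ we have $F\in X$, $PF=F$ and $NF=0$. Put $e_r=-UA_rF$. Proposition 3.2 gives $F-Pe_r\in V$ and
$$\|Pe_r\|_\infty\le\|e_r\|_\infty+\|Ne_r\|_\infty\le\|F\|_\infty+\|F\|_1.$$
By the mean ergodic theorem and Lemma 2.2, $\|e_r\|_2\to0$ as $r\to1$. By Cauchy–Schwarz, for each $z\in\mathbb C_+$,
$$Pe_r(z)-Pe_r(i)=\frac{z-i}{2\pi i}\int e_r(t)\,\frac{|t|}{(t-z)(t-i)}\,d\mu(t)\longrightarrow0.$$
So the functions $F-Pe_r+Pe_r(i)\in V$ converge to $F$ boundedly and pointwise. ∎

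## 4. Proof of Theorem B

**Lemma 4.1.** *Under the hypotheses of Theorem B, the points $p,q$ can be chosen so that $\|A_rF\|_1\to0$ as $r\to1$ for every $F\in\mathcal A$.*

*Proof.* Call $(p,q)$ admissible if it satisfies the hypotheses of Theorem B.

*Case 1: for some admissible choice, some $h_j$ is not full.* Then $h_j$ has a simple zero at $0$ and a simple pole at $\infty$, so $\inf\ell_j>0$. By (2), $U^2$ has norm less than $1$ on $L^1(\mu)$. Hence $A_r$ has norm $O(1-r)$ there.

*Case 2: both $h_j$ are full for every admissible choice.* Fix one choice. By (2), $\tau$ preserves $\mu$.

We first show that $\tau$ is conservative. For $x$ near $0$, let $\sigma_j(x)$ be the point near $\infty$ with $h_j(\sigma_jx)=h_j(x)$. Then $\sigma=\sigma_2^{-1}\sigma_1$ is an increasing analytic germ fixing $0$.

The function $\theta_1$ is injective on the positively oriented open arc from $x$ to $\sigma_1x$, and $\theta_2$ is injective on the arc from $\sigma_2x$ to $x$. If $\sigma(x)>x$ for some small $x$, then $(x,\sigma_2x)$ would be an admissible choice as in Case 1. Hence $\sigma(x)\le x$ near $0$.

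We have $\tau^2=\sigma$ for small $x<0$, and $\tau^2=\sigma^{-1}$ for small $x>0$. Observe also that
$$\text{the periodic points of }\tau\text{ form a null set.}\tag{6}$$
Otherwise $\tau^n$ is the identity on a set $E$ with $0<\mu(E)<\infty$. Since $\mu$ is invariant, $U^n1_E=1_E$. Then $\sum_{k<n}U^k1_E$ contradicts Lemma 2.2.

By (6), $\sigma$ is not the identity. By analyticity, $|\tau^2x|>|x|$ for all small $x\ne0$. Thus no orbit stays forever in a small punctured neighbourhood of $\{0,\infty\}$. Almost every orbit therefore meets a fixed set of finite measure, and $\tau$ is conservative by Maharam's recurrence theorem [A, §1.1].

Next we show that every real $\psi\in L^\infty$ with $U^*\psi=\psi$ is constant. The nonnegative function
$$d=U^*\big((\psi-U\psi)^2\big)=U^*(\psi^2)-\psi^2$$
has bounded sums $\sum_{n<m}U^{*n}d$. Conservativity forces $d=0$ [A, §1.3], so $U\psi=\psi$.

The identity $MU=U^*M$ extends to $L^\infty$ by monotone convergence. So $M\psi$ is fixed by $U^*$, and hence also by $U$. It is real-analytic on each half-line. If it were injective on some interval, recurrence would make almost every point of that interval periodic, contradicting (6). So $M\psi$ is constant on each half-line, and by invariance the two constants agree. The convolution kernel of $M$ has Fourier transform $\pi\xi/\sinh\pi\xi$, which has no zeros. By Wiener's Tauberian theorem, $\psi$ is constant.

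Since $\tau$ reverses signs, it follows that the annihilator of $(1+U)L^1(\mu)$ is spanned by $\operatorname{sgn}x$. For $F\in\mathcal A$, Cauchy's theorem gives $\int F(t)\,dt/t=0$. So $F$ lies in the closure of $(1+U)L^1(\mu)$. Finally, $A_r(1+U)=(1-r)(1+UA_r)$ has norm at most $2(1-r)$, and the lemma follows. ∎

*Proof of Theorem B.* The weak-star topology is metrizable on the unit ball. It therefore suffices to approximate each $F\in\mathcal A$ with $\|F\|_\infty<1$ from the unit ball of $V$. Let
$$Y=\{g\in X: Ng\in L^\infty,\ \|A_rg\|_1\to0\text{ as }r\to1\}.$$
This linear space contains $\mathcal A$ by Lemma 4.1. It is invariant under each $UA_s$ by Proposition 3.2.

Fix $n$ and put $e_0=0$. Suppose $e_{k-1}\in Y$ is given, with $\|e_{k-1}\|_\infty<1$. Let $\phi_k$ be the outer function with $|\phi_k|=1-|e_{k-1}|$ and $\phi_k(i)>0$. Put
$$g_k=\phi_kF+e_{k-1},\qquad e_k=-UA_rg_k.$$
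Then $g_k,e_k\in Y$, $Ng_k=Ne_{k-1}$, and $\|e_k\|_\infty\le\|g_k\|_\infty<1$.

As $r\to1$ we have $\|e_k\|_1\le\|A_rg_k\|_1\to0$. So we can choose $r=r_k$ such that
$$\|Ne_k\|_\infty\le\|Ne_{k-1}\|_\infty+\frac1n$$
and
$$\phi_{k+1}(i)=\exp\int\frac{\log(1-|e_k(t)|)}{\pi(1+t^2)}\,dt\ge1-\frac1n.$$
In particular $\|Pe_n\|_\infty\le2$. By Proposition 3.2 and telescoping,
$$F_n:=\frac1n\sum_{k=1}^n(Pg_k-Pe_k)=\Phi_nF-\frac{Pe_n}n\in V,\qquad\text{where }\Phi_n=\frac1n\sum_{k=1}^n\phi_k.$$
Here $|\Phi_n|\le1$ and $\Phi_n(i)\ge1-1/n$, so $\Phi_n\to1$ pointwise. Thus $F_n\to F$ pointwise, and $\|F_n\|_\infty\le\|F\|_\infty+2/n\le1$ for large $n$. ∎

**Remark 4.2.** For the exponentials, sequences from $S$ do not suffice. Take $\alpha=1$ and $\beta\le1$. Write $F\in S$ as $f_1\circ\theta_1+f_2\circ\theta_2$, with polynomials $f_j$ and $f_2(1)=0$. Letting $x\to\infty$ gives $\|f_1\|_\infty\le\|F\|_\infty$. By normality, every weak-star limit of a sequence in $S$ lies in $V$.

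However, $V\ne H^\infty$. Let $x_\pm=\sqrt{4-\beta}\pm2$, so that $-\beta/x_\pm=x_\mp$. If $k\in H^\infty$ is 2-periodic, then
$$k\big(-\beta/(x_\pm+is)\big)=k(x_++is\beta/x_\pm^2)+O(s).$$
Hence for $F\in V$ the integral $\int_\delta^1\big(F(x_++is)-F(x_-+is)\big)\,ds/s$ stays bounded as $\delta\to0$. This fails for $F(z)=1/(z+i)$.

## 5. Proof of Corollary C

Condition 3 is the two-arc condition with $I_1=(-t,t)$. The pair is nondegenerate: if both functions have degree two, their critical points in $\mathbb C_+$ have modulus greater than $1$ and less than $1$, respectively. So 3 implies 1 by Theorem A. Clearly 1 implies 2.

To show that 2 implies 3, we use a symmetry argument as in [HM1] and [Mi]. If either function has degree one, its inequality holds for all $t$, and condition 3 follows. Assume neither has degree one.

Write $z=\rho e^{i\varphi}$ with $0\le\varphi<\pi/2$, and put $c=\cos\varphi$. A continuous argument of $\theta_1(z)$ is
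$$\omega_1(\rho,c)=\pi\alpha\rho c+\sum_k\arg(1-a_k^2\rho^2+2ia_k\rho c),$$
with each $\arg$ in $[0,\pi)$. It increases strictly in $\rho$, from $0$ to a limit of at least $2\pi$. So $\omega_1=\pi$ along a continuous curve $\rho=\rho_1(c)$. Since $\omega_1(1,c)\to0$ as $c\to0$, we have $\rho_1(c)>1$ for small $c$.

The same formula with $\beta,b_k,1/\rho$ gives $-\arg\theta_2$. It yields a continuous curve $\rho_2(c)$ on which $\theta_2$ is real, with $\rho_2(c)<1$ for small $c$.

Condition 3 says that $\rho_2(1)\le\rho_1(1)$. If it fails, the two curves cross at a point $z$ of the open first quadrant. Both $\theta_j(z)$ are real, so $\theta_j(-\bar z)=\overline{\theta_j(z)}=\theta_j(z)$. Thus condition 2 fails. ∎

## 6. Proof of Theorem D

In this section $\|\cdot\|_1$ is the norm of $L^1(I,dx)$. Put
$$\kappa_t(x)=\frac t{1-t^2x^2},\qquad\kappa=\kappa_1,\qquad Rg(x)=\frac1\pi\int_I\frac{t\,g(t)}{1+tx}\,dt.$$
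For $g\in L^1(I)$, $Rg$ is the restriction to $I$ of the Hilbert transform of $x^{-2}g(-1/x)$. Besides the theorem on odd distributions quoted in Section 1, we use the following results from [HM2].

* **(F1)** [Theorem 1.2.1, §§4.5 and 9.6]. The space $\mathfrak L$ embeds continuously and injectively in weak $L^1(I)$, and $H:L^1(\mathbb R)\to\mathfrak L$ is bounded. The operator $T$ is bounded on $\mathfrak L$ and preserves parity. It is given by its defining series where that series converges absolutely.
* **(F2)** [Proposition 2.3.1, §2.7]. The operator $T$ is positive, preserves integrals and fixes $\kappa$. For $f\in L^1(I)$, $T^nf\to0$ in $L^1(-\eta,\eta)$. If $\int f=0$, then $\|T^nf\|_1\to0$.
* **(F3)** [Lemma 9.8.1, Proposition 10.1.2]. For $g\in L^1(I)$ we have $THg=HTg+TRTg-Rg$. Also $T^nRg\to0$ uniformly on $[-\eta,\eta]$.

By symmetrizing and splitting at $\pm1$, every even $u\in\mathfrak L$ can be written as $u=f+Hg+Rh$. Here $f,g,h\in L^1(I)$, the functions $g,h$ are odd, and the three norms sum to at most $2\|u\|_{\mathfrak L}$. For odd $g$,
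$$Rg=\frac1\pi\int_I g(t)\kappa_t\,dt,\qquad\text{so}\qquad|T^nRg|\le\|g\|_1\kappa.\tag{7}$$
Iterating (F3) gives
$$T^nu=T^nf+HT^ng+TRT^ng+T^nRh-T^{n-1}Rg-\Sigma_n,\tag{8}$$
where
$$\Sigma_n=\sum_{k=0}^{n-2}T^k(1-T^2)RT^{n-1-k}g.$$

### Step 1. A renewal estimate

Let $\chi_j(x)=-1/(x+2j)$ and $\gamma=\chi_{-1}$. Then $1/(1-\gamma^k(x))=1/(1-x)+k$. Put $m_n=(T^n1)(0)$, so that $m_n\le\kappa(0)=1$.

Each composition of the $\chi_j$ is a real Möbius map of $\mathbb D$ into itself. Its derivative has the form $c(1+tx)^{-2}$ with $c>0$ and $|t|<1$. Hence
$$T^n1\ge m_n/4\ \text{ on }I,\qquad T^n1\le4m_n\ \text{ on }[-\tfrac12,\tfrac12].$$

On $[0,1)$, the branches other than $\gamma$ take values in $[-\frac12,\frac12]$, and their derivatives sum to a number between $1/9$ and $1$. So on $[0,1)$,
$$T^{n+1}1=\gamma'\cdot(T^n1)\circ\gamma+b_n,\qquad m_n/36\le b_n\le4m_n.$$
Since $\gamma'\le1$, this gives $\|T^n1\|_\infty\le1+4n$.

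Now iterate the recursion and integrate over $[0,1)$. Since $\int_0^1T^n1=1$ and $1-\gamma^k(0)=1/(k+1)$, we obtain
$$\sum_{k<n}\frac{m_{n-1-k}}{k+1}\asymp1\qquad(n\ge1).$$
Summing over $n\le L$, and over $n\le2L$, gives $\sum_{k<L}m_k\asymp L/\log(L+1)$. By partial summation,
$$\sum_{k<n}\frac{m_k}{k+1}\asymp\log\log n\qquad(n\ge3).\tag{9}$$

### Step 2. The lower bound

Let $g_n$ be a smooth probability density supported in $[\gamma^{n+2}(0),\gamma^{n+3}(0)]$, and put $u_n=-\pi Hg_n$. The $u_n$ are bounded in $\mathfrak L$. To the left of the support, $u_n(x)=\int g_n(\xi)(\xi-x)^{-1}d\xi>0$.

Let $|x|<\frac12$. Every composition of $n$ branches sends $x$ below $\gamma^n(\frac12)=\gamma^{n+1}(0)$. So all terms of the series for $T^nu_n(x)$ are positive.

Keep only the compositions $\gamma^l\circ\chi_1\circ\chi$, where $\chi$ has length $k<n$ and $l=n-1-k$. The point $s=\chi_1(\chi x)$ lies in $(-1,0)$. So for $\xi\in\operatorname{supp}g_n$,
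$$(\gamma^l)'(s)\ge\frac1{4(l+1)^2},\qquad \xi-\gamma^l(s)\le\frac1{l+\frac12}-\frac1{n+4}\le\frac{9(k+1)}{(l+1)^2}.$$
Also $\chi_1'\ge1/9$, and $\sum_\chi\chi'(x)=T^k1(x)\ge m_k/4$. By (9),
$$T^nu_n(x)\ge c\sum_{k<n}\frac{m_k}{k+1}\ge c'\log\log n\qquad(|x|<\tfrac12).$$
The same bound holds for the even function $u_n(x)+u_n(-x)$. This proves the lower bound in (b).

The Banach–Steinhaus theorem holds for maps into any topological vector space. So for each $\eta$, the even $u$ with $\sup_n[T^nu]_\eta<\infty$ form a meagre subset of the even part of $\mathfrak L$. Taking $\eta=\frac12,\frac13,\dots$ proves the last assertion of (b).

### Step 3. The action on even power series

Let $f=\sum f_jx^{2j}$ have bounded coefficients. Termwise computation gives
$$Tf(x)=\int_0^\infty B_f(s)\cosh(sx)\,d\nu(s),\tag{10}$$
where
$$B_f(s)=\sum_j\frac{f_js^{2j+1}}{(2j+1)!},\qquad d\nu=\frac{2\,ds}{e^{2s}-1}.$$
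So $(Tf)_k=\sum_jp_{kj}f_j$ with $p_{kj}>0$, and $\sum_jp_{kj}=1$ because $T\kappa=\kappa$. Moreover,
$$\frac{p_{kj}}{2k+1}=\int_0^\infty\frac{s^{2j+2k+1}\,d\nu(s)}{(2j+1)!\,(2k+1)!}$$
is a Gram matrix.

By this and Schur's test, $T$ is self-adjoint with $0\le T\le1$ on the Hilbert space $\mathcal B$ with norm $\|f\|_{\mathcal B}^2=\sum|f_j|^2/(2j+1)$. This is the analogue of Babenko's symmetrization of the Gauss operator [B].

Put $E_x(s)=\sum(2j+1)x^{2j}s^{2j}$. For $x,t\in I$ we have $\langle f,E_x\rangle=f(x)$ and $\langle f,\kappa_t\rangle=\int_0^tf$. Therefore
$$|T^k(1-T)\kappa_t(x)|=\Big|\int_0^tT^k(1-T)E_x\Big|\le\|T^k(1-T)E_x\|_1.\tag{11}$$

We also need an even version of the sign-change argument of [HM2, §13]. Call a real series *rising* if no negative coefficient comes after a positive one. We claim that $T$ preserves rising series.

This is clear if only one sign occurs. Otherwise let $J$ be the first index with $f_J>0$. Then $s^{-2J-1}B_f(s)$ is increasing, and changes sign at some $s_0\in(0,\infty)$. By (10),
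$$(2k)!\,s_0^{-2k}(Tf)_k=\int_0^\infty(s/s_0)^{2k}B_f(s)\,d\nu(s).$$
The right side is nondecreasing in $k$, which proves the claim.

### Step 4. The upper bound

Let $w\ge0$ be a bounded even function with bounded real Taylor coefficients. Suppose all nonconstant coefficients of $\phi=(1-T)w$ are nonpositive. We show that
$$\sum_{k<n}\|T^k\phi\|_1\le C\|w\|_\infty\log\log n.\tag{12}$$

Put $c_k=T^k\phi(0)$. For $c\ge0$, the series $c\kappa-\phi$ is rising, and hence so is $c\kappa-T^k\phi$. If also $c>c_k$, the latter has positive constant term, so $T^k\phi<c\kappa$ on $I$. Since $\int T^k\phi=0$, the choice $c=0$ rules out $c_k<0$. Thus $c_k\ge0$ and $T^k\phi\le c_k\kappa$.

Step 1 gives $|T^k\phi|\le C(k+1)\|w\|_\infty$. Use this bound where $1-|x|<(k+2)^{-3}$, and the previous one elsewhere:
$$\|T^k\phi\|_1=2\int(T^k\phi)_+\le Cc_k\log(k+2)+C\|w\|_\infty(k+1)^{-2}.$$
Now $c_k=T^kw(0)-T^{k+1}w(0)$ and $0\le T^kw(0)\le\|w\|_\infty m_k$. Partial summation and (9) give (12).

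Choose $l$ with $l/(l+1)\ge\eta$, and put $w_0=(l+1)^2\sum_{k<l}T^k1$. Every branch derivative has nonnegative even Taylor coefficients, and $(\gamma^l)'(s)=(l+1-ls)^{-2}$. So for $|x|\le\eta$, the coefficients of $(l+1)^2T^l1$ dominate those of $E_x$. Hence both $w_0$ and $w_0+E_x$ satisfy the hypothesis of (12). Subtracting, we get
$$\sum_{k<n}\|T^k(1-T)E_x\|_1\le C_\eta\log\log n\qquad(|x|\le\eta).$$

By (7) and (11), $|\Sigma_n|\le C_\eta\|g\|_1\log\log n$ on $[-\eta,\eta]$. The other terms of (8) have quasinorm $[\cdot]_\eta$ at most $C_\eta\|u\|_{\mathfrak L}$. This proves the upper bound for even $u$. For odd $u$, the decay theorem of [HM2] and Banach–Steinhaus give $[T^nu]_\eta\le C_\eta\|u\|_{\mathfrak L}$. This completes the proof of (b).

### Step 5. Eigenvalues

Let $Tu=\lambda u$. If $|\lambda|>1$, then (b) gives $u=0$. Suppose $|\lambda|=1$. The odd part of $u$ vanishes by [HM2], so $u$ is even.

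We claim that
$$\Big|\sum_{k<m}\lambda^{-k}T^k(1-T^2)\kappa_t(x)\Big|\le C_{\lambda,\eta}\qquad(m\ge1,\ t\in I,\ |x|\le\eta).\tag{13}$$
For $\lambda=1$ the sum telescopes and is at most $4\kappa(x)$ in modulus.

For $\lambda\ne1$, the spectral theorem bounds the norm of $\sum_{k<m}\lambda^{-k}T^k$ on $\mathcal B$ by $2/\operatorname{dist}(\lambda,[0,1])$. So it suffices to bound $\|(1-T)\kappa_t\|_{\mathcal B}$ for $0<t<1$. As in Step 1, $T\kappa_t\le\gamma'\cdot\kappa_t\circ\gamma+\frac43$ on $[0,1)$. Since $\gamma(t)\ge t$,
$$\|(1-T)\kappa_t\|_{\mathcal B}^2\le\langle(1-T)\kappa_t,\kappa_t\rangle=\int_0^t(\kappa_t-T\kappa_t)=\int_t^1(T\kappa_t-\kappa_t)\le\frac43.$$
This proves (13).

Now insert (8) into $u=L^{-1}\sum_{n=1}^L\lambda^{-n}T^nu$. By (F1)–(F3), each of the first five terms of (8) tends to $0$ in one of the normed spaces $L^1(-\eta,\eta)$, $\mathfrak L$, $C[-\eta,\eta]$. So do their weighted averages. For the last term, interchange the sums and use (7) and (13):
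$$\Big|\frac1L\sum_{n=1}^L\lambda^{-n}\Sigma_n(x)\Big|\le\frac{C_{\lambda,\eta}}L\sum_{j<L}\|T^jg\|_1\qquad(|x|\le\eta).$$
This tends to $0$ by (F2), because $g$ is odd. Hence $u=0$ on every interval $(-\eta,\eta)$, which proves (a). ∎
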